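\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\PP}{{\mathfrak P}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{char}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[The coefficient ring of an analytic group]{On recovering the characteristic and the Krull dimension of a pro-$p$ domain from an analytic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an infinite finitely generated profinite group which is analytic over a pro-$p$ domain $R$ determines the characteristic and the Krull dimension of $R$. More generally, both invariants can be read off from the abstract group structure of any compact $R$-analytic group that is not virtually nilpotent. We also treat the nilpotent case, and show by examples that the remaining exceptions are unavoidable.
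\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

This paper has two aims. The first is to relate the normal subgroups of a compact analytic group to the prime ideals of its coefficient ring. The second is to decide when a group can be analytic over two essentially different rings.

Fix a prime $p$. A {\it pro-$p$ domain} is a complete noetherian local domain $(R,\m)$, not a field, whose residue field is finite of characteristic $p$. Analytic groups over such rings generalize the $p$-adic analytic groups of Lazard \cite{La}. Their theory was developed by Lubotzky and Shalev \cite{LS}, in \cite[Chapter 13]{DDMS}, and by Jaikin-Zapirain and Klopsch \cite{JK}. Write $I^{(d)}$ for the set of $d$-tuples with entries in an ideal $I$. An {\it $R$-standard group} is a set $(\m^{\ell})^{(d)}$, with $\ell, d \geq 1$, on which multiplication is given by a $d$-dimensional formal group law over $R$. Every infinite compact $R$-analytic group has an open $R$-standard subgroup (\cite[Theorem 13.20]{DDMS}, \cite{JK}), and this is the only property of analytic groups that we will use.

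By Cohen's structure theorem, a pro-$p$ domain of Krull dimension $n$ is finite over $\F_p[[t_1, \dots, t_n]]$ or over $\Z_p[[t_1, \dots, t_{n-1}]]$. Since one can restrict scalars along finite free extensions, an analytic group does not determine its coefficient ring. The natural question is whether it determines $\ch R$ and $\dim R$. Some hypothesis is needed. For example, for every $n \geq 1$, the additive group of $\Z_p[[t_1, \dots, t_n]]$ and the group of principal units of $\F_p[[t_1, \dots, t_n]]$ are both isomorphic to $\Z_p^{\N}$. The expectation that the answer is affirmative for (topologically) finitely generated groups goes back to \cite{JK}.

Several cases are understood. A standard group is $p$-adic analytic only if $R$ is finite over $\Z_p$ (\cite[Theorem 13.23]{DDMS}). For the $R$-perfect groups of \cite{LS}, the lower central series is the $\m$-adic filtration, and its growth gives $\dim R$. In Krull dimension one, there are the structure theorems of \cite{JK} and Pink's theory of compact linear groups \cite{Pi}. To our knowledge, the general case has remained open. Linearity alone does not decide it: Jaikin-Zapirain showed that a finitely generated pro-$p$ group which is linear over $\F_p[[t_1, \dots, t_n]]$ is already linear over $\F_p[[t_1,t_2]]$ (\cite[Theorem 2.1]{J}).

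Our first result computes both invariants for non-solvable groups. Call a normal subgroup $P$ of an abstract group $U$ {\it prime} if it has infinite index and if, for normal subgroups $M$ and $N$ of $U$, the inclusion $[M,N] \subset P$ forces $M \subset P$ or $N \subset P$. Apart from the condition on the index, this is the classical notion studied in \cite{Sch} and \cite{Ku}.

\begin{thm}\label{T-1}
Let $R$ be a pro-$p$ domain, and let $U$ be a non-solvable subgroup of finite index in an $R$-standard group.

\vskip1mm

\noindent {\rm (i)} The largest $r$ for which $U$ has a chain of prime subgroups $P_0 \subsetneq \dots \subsetneq P_r$ equals $\dim R - 1$.

\vskip1mm

\noindent {\rm (ii)} Let $P$ be a minimal prime subgroup of $U$. Then $\ch R = 0$ if and only if, for every $j \geq 1$, the set of $p^j$-th powers in $U/P$ contains a nontrivial normal subgroup of $U/P$.
\end{thm}

\noindent None of the subgroups in this statement is required to be closed. Solvable groups have no prime subgroups, and for them we instead construct a ring from the group operation. Together, the two methods answer the question in full.

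\begin{thm}\label{T-2}
Let $R$ and $S$ be pro-$p$ domains, $\Gamma$ a compact $R$-analytic group, and $\Delta$ a compact $S$-analytic group. Suppose that some finite-index subgroups of $\Gamma$ and $\Delta$ are isomorphic as abstract groups, and that $\Gamma$ is not virtually abelian. Then

\vskip1mm

\noindent {\rm (i)} $\ch R = \ch S$;

\vskip1mm

\noindent {\rm (ii)} $\dim R = \dim S$, unless $\ch R = p$ and $\Gamma$ is virtually nilpotent.
\end{thm}

\begin{cor}\label{C-1}
If an infinite finitely generated profinite group is analytic over two pro-$p$ domains $R$ and $S$, then $\ch R = \ch S$ and $\dim R = \dim S$.
\end{cor}

The example of $\Z_p^{\N}$ shows that virtually abelian groups must be excluded from Theorem \ref{T-2}. The exception in (ii) is also necessary: in Proposition \ref{P-Example}, we construct a single group of nilpotency class two that is not virtually abelian and is standard over $\F_p[[t_1, \dots, t_n]]$ for every $n \geq 1$.

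In \S\ref{S-2}, we collect the facts about standard groups that will be needed. Theorem \ref{T-1} is proved in \S\ref{S-3}. In \S\ref{S-4}, we treat solvable groups, prove Theorem \ref{T-2} and its consequences, and give the example just mentioned.

\section{Preliminaries on standard groups}\label{S-2}

The following notation is used throughout. We let $(R, \m)$ be a pro-$p$ domain with field of fractions $K$, and $\Kb$ an algebraic closure of $K$. We let $G = (\m^{\ell})^{(d)}$ be an $R$-standard group and $U \subset G$ a subgroup of finite index, and we fix an integer $e \geq 1$ such that $x^e \in U$ for all $x \in G$.

Group notation is also used for formal variables. Thus $[X,Y] = XYX^{-1}Y^{-1}$ is a $d$-tuple of power series over $R$. For $g \in G$, we denote by $\Ad(g) \in GL_d(R)$ the linear part of $gXg^{-1}$.

For an ideal $I$ of $R$, put $G(I) = G \cap I^{(d)}$ and $U(I) = U \cap I^{(d)}$. These subgroups are normal in $G$ and $U$, respectively. Every monomial of $[X,Y]$ involves both $X$ and $Y$, so
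\begin{equation}\label{E-Comm}
[U(I), U(J)] \subset U(IJ).
\end{equation}
If $\p \neq \m$ is a prime ideal, then $U/U(\p)$ has finite index in the $R/\p$-standard group $G/G(\p)$.

We recall two facts from commutative algebra. First, the integral closure of $R$ in a finite extension of $K$ is a finite $R$-module, and hence a pro-$p$ domain of the same dimension. Second,
\begin{equation}\label{E-Dim}
\dim R[1/a] = \dim R - 1 \quad \text{for all } 0 \neq a \in \m.
\end{equation}
Indeed, if $\dim R \geq 2$, then $R$ has infinitely many primes $\p$ of height one, only finitely many of which contain $a$. Each satisfies $\dim R/\p = \dim R - 1$ because $R$ is catenary, and (\ref{E-Dim}) follows by induction.

A power series will be called {\it bounded} if it belongs to the subring $\Kb \otimes_R R[[X]]$ of $\Kb[[X]]$. A bounded series can be evaluated at points with coordinates in $\m$, and all its values lie in one finite extension of $K$.

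\begin{lemma}\label{L-Id}
Let $I \subset \m$ be a nonzero ideal. A bounded series in $d$ variables that vanishes on $I^{(d)}$ is zero.
\end{lemma}
\begin{proof}
Choosing a basis of $\Kb$ over $K$ and clearing denominators, we reduce to a series $f$ over $R$. By induction, we may assume that $d = 1$. If $f = X^a(c + Xh(X))$ with $c \neq 0$, then for $0 \neq x \in cI$ we have $f(x) \in x^a c(1 + \m)$, so $f(x) \neq 0$.
\end{proof}

We note two consequences. If $f$ is a nonconstant bounded series, then for a suitable $b \in G$, the one-variable series $f(Tb)$ is nonconstant; here $Tb$ is the scalar multiple of the tuple $b$. Also, the closure of $U$ is open in $G$, so every group law satisfied by $U$ holds in $G$ and as an identity of power series.

Next, we state the implicit function theorem in a convenient form.

\begin{lemma}\label{L-Hensel}
Let $\Phi(X,Z)$ be an $r$-tuple of power series over $R$ without constant terms, where $X = (X_1, \dots, X_r)$. Suppose that $A = (\partial \Phi/\partial X)(0,0)$ has determinant $\delta \neq 0$, and let $J \subset \m$ be an ideal. Then for every tuple $z$ with entries in $\delta^2 J$, there exists $x \in (\delta J)^{(r)}$ with $\Phi(x,z) = 0$.
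\end{lemma}
\begin{proof}
We have $\Phi(\delta X, \delta^2 Z) = \delta AX + \delta^2 \Psi(X,Z)$, where the components of $\Psi$ lie in the ideal $(Z) + (X)^2$ of $R[[X,Z]]$. Write $z = \delta^2 z'$ with $z'$ having entries in $J$, and let $A'$ be the adjugate of $A$. The map $x' \mapsto -A' \Psi(x', z')$ is an $\m$-adic contraction of $J^{(r)}$. If $x'$ is its fixed point, then $x = \delta x'$ is as required.
\end{proof}

Finally, we need a linear representation of $G$. The use of conjugation on jets to linearize a standard group modulo its center is known (cf. \cite{CdS}, \cite{J}, \cite{JK}). We give the argument because we also need its infinitesimal version.

\begin{lemma}\label{L-Rep}
There exists a homomorphism $\tau \colon G \to GL_m(R)$, given by a matrix $\tau(X)$ over $R[[X]]$, with the following properties.

\vskip1mm

\noindent {\rm (a)} The kernel of $\tau$ is central. If $\Ad(g)$ is unipotent, then so is $\tau(g)$.

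\vskip1mm

\noindent {\rm (b)} Let $d\tau \colon K^d \to M_m(K)$ be the linear part of $\tau(X)$. Then $\Ad(g)$ acts trivially on $\ker d\tau$ for all $g \in G$.

\vskip1mm

\noindent {\rm (c)} The Zariski closure $H$ of $\tau(G)$ in $GL_m(\Kb)$ is connected, and $\tau(U(I))$ is dense in $H$ for every nonzero ideal $I$.

\vskip1mm

\noindent For every prime $\p \neq \m$, the reduction of $\tau$ modulo $\p$ has the same properties with respect to $G/G(\p)$.
\end{lemma}
\begin{proof}
Write $X^{-1}YX = Y + \sum_{|\beta| \geq 1} c_{\beta}(X) Y^{\beta}$, and note that $c_{\beta}(0) = 0$. Since $R[[X]]$ is noetherian, there is $k \geq 1$ such that the components of all the $c_{\beta}$ lie in the ideal generated by the components of those with $|\beta| \leq k$. This remains true modulo $\p$. Let $\tau(x)$ be the automorphism $f(Y) \mapsto f(x^{-1}Yx)$ of the free $R$-module $R[[Y]]/(Y)^{k+1}$. The components of $c_{\beta}$ for $|\beta| \leq k$ are among the entries of $\tau(X) - 1$.

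If $\tau(x) = 1$, then all $c_{\beta}(x)$ vanish, so $x$ is central. On the successive quotients of the $(Y)$-adic filtration, $\tau$ acts through symmetric powers of the dual of $\Ad$. This gives (a).

If $d\tau(v) = 0$, then the linear parts of all the $c_{\beta}$ vanish at $v$. Setting $Y = g$, we see that the linear part of $X^{-1}gX$ vanishes at $v$, and hence so does that of $X^{-1}gXg^{-1}$. The latter is $\Ad(g) - 1$, which proves (b).

By Lemma \ref{L-Id}, a polynomial $f$ vanishes on $\tau(G(I))$ if and only if $f(\tau(X)) = 0$. As $\Kb[[X]]$ is a domain, the closure of $\tau(G(I))$ is irreducible and independent of $I \neq 0$. Since $U(I)$ has finite index in $G(I)$, we obtain (c).
\end{proof}

We fix $\tau$ and $H$ from now on.

\section{Proof of Theorem \ref{T-1}}\label{S-3}

In this section, $U$ is not solvable. Then $H$ is not solvable either. Let $H_1, \dots, H_k$ be the simple factors of the adjoint group of the quotient of $H$ by its radical. Let $\pi_i \colon G \to H_i$ be the resulting homomorphisms. We call the groups $U \cap \ker \pi_i$ the {\it generic primes} of $U$.

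These subgroups are indeed prime. The group $\pi_i(U)$ is dense in $H_i$, so all its nontrivial normal subgroups are dense, and no two of them commute. By Lemma \ref{L-Rep}(c), a generic prime does not contain $U(I)$ for any $I \neq 0$.

Moreover, {\it every prime subgroup $P$ of $U$ contains a generic prime}. To see this, note that $P$ contains every solvable normal subgroup of $U$, and in particular the intersection of the generic primes. It therefore contains their iterated commutator, and hence one of them.

The main point of the proof is that any normal subgroup strictly larger than a generic prime is close to containing a congruence subgroup.

\begin{prop}\label{P-Normal}
Let $P$ be a generic prime of $U$, and let $N \supsetneq P$ be a normal subgroup of $U$. Then $N \supset [U(I), U(I)]$ for some nonzero ideal $I$.
\end{prop}

As in the classical arguments of van der Waerden \cite{vdW} and Riehm \cite{Ri}, we will apply the implicit function theorem to commutators. In characteristic $p$, however, the Lie algebra of $H_i$ need not be simple, and the differential of $\pi_i$ may even vanish. The following lemma requires no information about either.

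\begin{lemma}\label{L-Slice}
Let $g \in G$, and assume that the semisimple part $s$ of $\tau(g)$ lies in $GL_m(K)$. Then there is a nonzero ideal $I$ with the following property: for every $h \in G(I)$, there exists $x \in G$ such that $\tau([x,g]h)$ commutes with $s$.
\end{lemma}
\begin{proof}
Let $\g_0 \subset K^d$ be the generalized $1$-eigenspace of $\Ad(g)$, and let $r$ be its codimension. Choose $0 \neq c \in R$ so that the matrix
$$
E(X) = c \, \bigl(s \tau(X) s^{-1} - \tau(X)\bigr)
$$
has entries in $R[[X]]$. We first show that near the origin, the system $E = 0$ reduces to $r$ equations with independent linear parts.

The map $d\tau$ intertwines $\Ad(g)$ with conjugation by $\tau(g)$, and hence also intertwines the semisimple parts of these operators. So the linear part of $E$ is $c \cdot d\tau \circ (\Ad(g)_s - 1)$. By Lemma \ref{L-Rep}(b), we have $\ker d\tau \subset \g_0$, while the image of $\Ad(g)_s - 1$ meets $\g_0$ trivially. Thus the kernel of the linear part of $E$ is exactly $\g_0$. Choose entries $E_1, \dots, E_r$ of $E$ whose linear parts form a basis of the dual of $K^d/\g_0$.

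Let $K'$ be a finite extension of $K$ containing the eigenvalues of $\Ad(g)$, and let $\sigma$ be the automorphism $f(X) \mapsto f(gXg^{-1})$ of $K'[[X]]$. The semisimple parts of $\sigma$ on the finite-dimensional algebras $K'[[X]]/(X)^j$ are compatible algebra automorphisms. They define an automorphism $\sigma_s$ of $K'[[X]]$. Lifting eigenvectors from $(X)/(X)^2$, we obtain formal coordinates $y_1, \dots, y_d$ such that $\sigma_s(y_i) = \lambda_i y_i$, where $\lambda_i \neq 1$ precisely for $i \leq r$. Then
$$
(\sigma_s - 1) K'[[X]] \subset \mathfrak{a} := (y_1, \dots, y_r).
$$
Now $\sigma$, applied entrywise, sends $\tau(X)$ to $\tau(g) \tau(X) \tau(g)^{-1}$. Passing to semisimple parts, we find that $\sigma_s$ sends $\tau(X)$ to $s\tau(X)s^{-1}$. Hence all entries of $E$ lie in $\mathfrak{a}$. Since $E_1, \dots, E_r$ have independent linear parts, they generate $\mathfrak{a}$ by Nakayama's Lemma.

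The localization of $R[[X]]$ at the prime ideal $(X)$ is a noetherian local ring with completion $K[[X]]$, so $K'[[X]]$ is faithfully flat over it. Therefore $E_1, \dots, E_r$ generate all entries of $E$ already in this localization. In other words, there exists $u \in R[[X]]$ with $u(0) \neq 0$ such that all entries of $uE$ lie in the ideal $(E_1, \dots, E_r)$ of $R[[X]]$. Put $J = u(0) \m^{\ell}$. For $y \in J^{(d)}$, we have $u(y) \in u(0)(1 + \m)$, and consequently
\begin{equation}\label{E-Slice}
E_1(y) = \dots = E_r(y) = 0 \ \ \Longrightarrow \ \ E(y) = 0.
\end{equation}

If $r = 0$, we may take $I = J$ and let $x$ be the identity. Otherwise, consider
$$
\Phi(X,Z) = \bigl(E_i([X,g]Z)\bigr)_{1 \leq i \leq r}.
$$
The linear part of $[X,g]$ is $1 - \Ad(g)$, which is invertible on $K^d/\g_0$. So $(\partial \Phi/\partial X)(0,0)$ has rank $r$. Select $r$ of the variables $X_i$ giving a nonzero minor $\delta$, and set the others equal to zero. Let $I = \delta^2 J$. By Lemma \ref{L-Hensel}, for every $h \in G(I)$, there exists $x \in J^{(d)} \subset G$ with $\Phi(x,h) = 0$. The element $y = [x,g]h$ lies in $J^{(d)}$, so $E(y) = 0$ by (\ref{E-Slice}), as required.
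\end{proof}

\vskip2mm

\noindent {\it Proof of Proposition \ref{P-Normal}.} Write $P = U \cap \ker \pi_i$. Then $\pi_i(N)$ is dense in $H_i$. Let $U_0$ be the normal core of $U$ in $G$. The group $N \cap U_0$ has finitely many conjugates in $G$, each of which is normal in $U_0$ and has dense image in $H_i$. Their intersection $N_0$ contains their iterated commutator. Since $H_i$ is perfect, $N_0$ is a normal subgroup of $G$, contained in $N$, whose image in $H_i$ is dense.

The semisimple elements of $H_i$ whose centralizer is a maximal torus form a dense open set (\cite[2.15]{St}). Choose $g \in N_0$ with $\pi_i(g)$ in this set. If $\ch R = p$, we replace $g$ by a $p^a$-th power so that $\tau(g)$ becomes semisimple; this does not change the centralizer of the semisimple element $\pi_i(g)$. In either characteristic, the semisimple part $s$ of $\tau(g)$ now lies in $GL_m(K) \cap H$, and its image in $H_i$ is $\pi_i(g)$.

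Let $I$ be the ideal given by Lemma \ref{L-Slice}, and let $C$ be the group of all $y \in G$ such that $\tau(y)$ commutes with $s$. Since $[x,g] \in N_0$ for all $x \in G$, we have $G(I) \subset N_0 C$. The group $\pi_i(C)$ lies in a torus, so $[G(I), G(I)] \subset N_0 \ker \pi_i$. Intersecting with $U$ gives $[U(I), U(I)] \subset N_0 P \subset N$. \hfill $\Box$

\vskip2mm

\noindent {\it Proof of Theorem \ref{T-1}.} (i) Put $n = \dim R$. Suppose that $P$ is a prime subgroup of $U$, and that $\p$ is maximal among the ideals $I$ with $U(I) \subset P$. Since $U(\m) = U$, we have $\p \subsetneq \m$. The ideal $\p$ is prime: if $I, J \supsetneq \p$ and $IJ \subset \p$, then (\ref{E-Comm}) gives $U(I) \subset P$ or $U(J) \subset P$, contrary to maximality.

Let $P' \supsetneq P$ be another prime subgroup. The group $U/U(\p)$ has the prime subgroup $P/U(\p)$, so it is not solvable, and $P'/U(\p)$ strictly contains one of its generic primes. Proposition \ref{P-Normal}, applied over $R/\p$, gives an ideal $I \supsetneq \p$ with $[U(I), U(I)] \subset P'$. As $P'$ is prime, $U(I) \subset P'$. Enlarging $I$ to an ideal maximal with this property, we obtain a prime $\p' \supsetneq \p$ attached to $P'$. In this way, a chain $P_0 \subsetneq \dots \subsetneq P_r$ yields a chain of prime ideals $\p_0 \subsetneq \dots \subsetneq \p_r \subsetneq \m$. Hence $r \leq n-1$.

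For the opposite inequality, we specialize to a domain of dimension one, as is done for other purposes in \cite{CZ}. Choose a nontrivial element of the $(m+1)$-st derived subgroup of $U$, and let $a \in \m$ be one of its nonzero coordinates. If $\p \neq \m$ is a prime for which $U/U(\p)$ is solvable, then by Lemma \ref{L-Rep} and the Lie--Kolchin theorem, this group has derived length at most $m+1$. This forces $a \in \p$.

By (\ref{E-Dim}), there is a chain of primes $0 = \p_0 \subsetneq \dots \subsetneq \p_{n-1}$ with $a \notin \p_{n-1}$. None of the groups $U/U(\p_j)$ is then solvable. Let $P_{n-1}$ be the preimage in $U$ of a generic prime of $U/U(\p_{n-1})$. Descending inductively, choose $P_j \subset P_{j+1}$ to be the preimage of a generic prime of $U/U(\p_j)$. The inclusion is strict, because $P_{j+1}$ contains $U(\p_{j+1})$ while $P_j$ does not. This proves (i).

\vskip1mm

(ii) A minimal prime subgroup is generic, so $P = U \cap \ker \pi_i$ for some $i$.

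Suppose that $\ch R = 0$. The $ep^j$-th power map of $G$ is given by a series with linear part $ep^j X$. By Lemma \ref{L-Hensel}, its image contains $G(I)$ for some $I \neq 0$. Thus $U(I)$ consists of $p^j$-th powers of elements of $U$, and its image in $U/P$ is a nontrivial normal subgroup.

Now suppose that $\ch R = p$, and assume for contradiction that the condition on powers holds. Realize $H_i$ as a matrix group. The entries of $\pi_i$ are bounded series, with coefficients in some finite extension $K'$ of $K$. The $e$-th power map of $H_i$ is dominant, and not all commutators in $H_i$ are unipotent. Hence, for a suitable coefficient $\kappa$ of the characteristic polynomial, the bounded series
$$
\theta(X,Y) = \kappa\bigl(\pi_i([X^e, Y^e])\bigr)
$$
is nonconstant. By Proposition \ref{P-Normal}, for every $j$, there is a nonzero ideal $I_j$ such that $\pi_i([x^e,y^e])$ is the $p^j$-th power of a matrix over $K'$ whenever $x,y \in G(I_j)$. For such $x$ and $y$, the value $\theta(x,y)$ is a $p^j$-th power in $K'$.

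Choose $b \in G \times G$ such that $f(T) = \theta(Tb) - \theta(0)$ is nonzero. Write $f(T) = cT^a(1 + Th(T))$, where $c \neq 0$, $a \geq 1$, and $h$ is bounded. Let $R'$ be the integral closure of $R$ in $K'$. There is a nonzero ideal $J \subset \m$ such that $1 + zh(z)$ is a unit of $R'$ for all $z \in J$. Fix $0 \neq t \in \m$ and a discrete valuation $w$ of $K'$ that is nonnegative on $R'$ and positive on $t$. For $0 \neq z \in I_j J$, both $f(z)$ and $f(tz)$ are nonzero $p^j$-th powers in $K'$. So $p^j$ divides
$$
w(f(tz)) - w(f(z)) = a \, w(t).
$$
The right side is positive and independent of $j$, a contradiction. \hfill $\Box$

\section{Proof of Theorem \ref{T-2} and applications}\label{S-4}

It remains to deal with solvable groups. From such a group, we will construct a domain that need not be noetherian, but is close enough to a finite extension of $R$ or of a Frobenius image of $R$.

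For a domain $A$, let $A^*$ denote its {\it complete integral closure}. This is the set of elements $x$ of the fraction field for which there exists $0 \neq c \in A$ with $cx^k \in A$ for all $k \geq 0$. If $B$ is a noetherian domain, a {\it $B$-lattice} in a finite-dimensional vector space over the fraction field of $B$ is a finitely generated $B$-submodule that spans the space. We will use the following observation.

\vskip2mm

\noindent $(*)$ {\it Let $B$ be a pro-$p$ domain or a localization of one, let $L$ be a finite extension of its fraction field, and let $\tilde{B}$ be the integral closure of $B$ in $L$. If a subring $A \subset \tilde{B}$ contains a $B$-lattice of $L$, then $A^* = \tilde{B}$.}

\vskip2mm

\noindent Indeed, $\tilde{B}$ is finite over $B$, so $c\tilde{B} \subset A$ for some $c \neq 0$. This gives $\tilde{B} \subset A^*$, while $A^* \subset \tilde{B}^* = \tilde{B}$ because $\tilde{B}$ is noetherian and normal.

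\vskip2mm

Put $\Lambda = \Z[U/[U,U]]$. Let $\mathcal{W}(U)$ be the set of prime ideals $\PP$ of $\Lambda$ that do not contain the augmentation ideal and for which $\Lambda/\PP$ is isomorphic, as a $U$-module, to a quotient $N/N'$ of two normal subgroups of $U$. This set depends only on the abstract group $U$.

\begin{prop}\label{P-Solv}
Suppose that $U$ is solvable but not nilpotent. Then $\mathcal{W}(U)$ has a minimal element. For every minimal element $\PP$, the ring $(\Lambda/\PP)^*$ is a pro-$p$ domain with the same characteristic and Krull dimension as $R$.
\end{prop}

This will follow from the next lemma, an analytic counterpart of Zilber's field theorem (see \cite[Chapter 3]{Po}). Inseparability is handled by letting the scalars act through a power of Frobenius, as is done for algebraic rings in \cite[\S 3]{BR}.

\begin{lemma}\label{L-Char}
Let $\chi \colon G \to \Kb^{\times}$ be a nontrivial homomorphism that is given by a bounded series and takes values integral over $R$. Let $A \subset \Kb$ be the subring generated by $\chi(U)$. Then $A^*$ is a pro-$p$ domain with the same characteristic and Krull dimension as $R$.
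\end{lemma}
\begin{proof}
The series $\chi^e$ is nonconstant, so there is $b \in G$ such that $f(T) = \chi(Tb)^e$ is nonconstant. Its values on $\m$ lie in $A$. Write $f(T) = f_1(T^q)$ with $f_1' \neq 0$, where $q = 1$ if $\ch R = 0$ and $q$ is a power of $p$ otherwise. Let $R_0 = \{ a^q : a \in R \}$. This is a pro-$p$ domain isomorphic to $R$, and $R$ is a finite $R_0$-module. Denote its maximal ideal by $\m_0$ and its fraction field by $K_0$. Then $f_1$ is a bounded series relative to $R_0$, and $f_1(\m_0) \subset A$.

The $K_0$-span $L$ of $A$ is a finite-dimensional domain over $K_0$, and hence a field. Applying Lemma \ref{L-Id} to the composition of $f_1$ with each $K_0$-linear form vanishing on $L$, we see that $f_1 \in L \otimes_{R_0} R_0[[T]]$. Choose $z \in \m_0$ with $f_1'(z) \neq 0$, and a basis $a_1, \dots, a_r \in A$ of $L$ over $K_0$. The series
$$
\sum_{i=1}^{r} a_i \bigl( f_1(z + T_i) - f_1(z) \bigr)
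$$
takes values in $A$ on $\m_0^{(r)}$, and its linear part is an isomorphism $K_0^r \to L$. We write it in coordinates on $L$, clear denominators, and apply Lemma \ref{L-Hensel} over $R_0$. This shows that $A$ contains an $R_0$-lattice of $L$. Since $A$ consists of elements integral over $R_0$, it follows from $(*)$ that $A^*$ is the integral closure of $R_0$ in $L$.
\end{proof}

\vskip2mm

\noindent {\it Proof of Proposition \ref{P-Solv}.} The group $H$ is connected and solvable, so after a change of basis over $\Kb$, it is upper triangular. The diagonal entries $\chi_1, \dots, \chi_m$ of $\tau$ are characters of $G$ given by bounded series. Their values are eigenvalues of matrices in $GL_m(R)$, and so are integral over $R$. The ratios $\chi_i(X)\chi_j(X^{-1})$ have the same two properties.

The unitriangular group has a series of subgroups, normal in the triangular group, whose factors are the one-dimensional root groups. Pull this series back to $U$, and recall that $\ker \tau$ is central. We obtain a series $U = U_0 \supset U_1 \supset \dots \supset U_k = 1$ of normal subgroups of $U$ in which every factor is of one of two kinds. Either $U$ acts on it trivially, or it is a nonzero additive subgroup of $\Kb$ on which $U$ acts through a nontrivial ratio $\chi = \chi_i/\chi_j$. Since $U$ is not nilpotent, the second kind occurs.

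For a factor of the second kind, let $\PP_{\chi}$ be the kernel of the homomorphism $\Lambda \to \Kb$ defined by $\chi$. Any nonzero element of the factor generates a submodule isomorphic to $\Lambda/\PP_{\chi}$. Hence $\PP_{\chi} \in \mathcal{W}(U)$.

Conversely, let $\PP \in \mathcal{W}(U)$, with $N/N' \simeq \Lambda/\PP$. Let $i$ be the largest index for which the image $M$ of $N \cap U_i$ in $N/N'$ is nonzero. As a nonzero ideal of a domain, $M$ has annihilator $\PP$. It is also a subquotient of $U_i/U_{i+1}$. Since $\PP$ does not contain the augmentation ideal, this factor is of the second kind, and $\PP$ contains the corresponding $\PP_{\chi}$.

Thus $\mathcal{W}(U)$ has minimal elements, and each is one of the finitely many ideals $\PP_{\chi}$. The ring $\Lambda/\PP_{\chi}$ is the subring of $\Kb$ generated by $\chi(U)$, so Lemma \ref{L-Char} completes the proof. \hfill $\Box$

\vskip2mm

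For nilpotent groups, we use a ring of scalars of the commutator map, in the manner of Myasnikov \cite{My}. If $U$ is nilpotent, let $\mathfrak{L}$ be the Lie algebra over $\Q$ of the Mal'cev completion of $U$ modulo torsion (see \cite[Chapters 9 and 10]{Kh}). Every element of $\mathfrak{L}$ is a rational multiple of $\log u$ for some $u \in U$. Put $W = \mathfrak{L}/Z(\mathfrak{L})$, so that the bracket induces a map $W \times W \to \mathfrak{L}$. Define
$$
\mathcal{A}(U) = \{ (a,b) \in \mathrm{End}_{\Q}(W) \times \mathrm{End}_{\Q}(W)^{\mathrm{op}} \ : \ [ax,y] = [x,by] \ \text{for all} \ x,y \in W \}.
$$
This ring again depends only on the abstract group $U$.

\begin{prop}\label{P-Nilp}
Suppose that $U$ is nilpotent but not abelian.

\vskip1mm

\noindent {\rm (i)} The nontrivial group $U/Z(U)$ is torsion if $\ch R = p$, and torsion-free if $\ch R = 0$.

\vskip1mm

\noindent {\rm (ii)} Assume that $\ch R = 0$. If $\mathfrak{q}$ is a minimal prime ideal of the center $C$ of $\mathcal{A}(U)$, then $(C/\mathfrak{q})^*$ has Krull dimension $\dim R - 1$.
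\end{prop}
\begin{proof}
The nilpotency law of $U$ holds formally. Taking the linear part of $[ \dots [[X,g],g], \dots, g]$, we see that $\Ad(g)$ is unipotent for all $g \in G$. If $\ch R = p$, then Lemma \ref{L-Rep}(a) shows that some $p^a$-th power of $g$ is central. For the rest of the proof, let $\ch R = 0$, and put $B = R[1/p]$.

Let $\g = K^d$ be the Lie algebra of the formal group law. It is nilpotent, so its Campbell--Hausdorff series is a polynomial. We use the formal exponential and logarithm (\cite[Part II, Chapter V]{Se}). The part of degree $k$ of $\exp$ has coefficients in $\frac{1}{k!}R$, since it is obtained by applying an invariant derivation $k$ times and dividing by $k!$. Hence $p^{-2}\exp(p^2X)$ has coefficients in $R$ and linear part $X$, and the same is true of its inverse $p^{-2}\log(p^2X)$.

It follows that $\log$ is an isomorphism from $G_1 = G(p^2\m^{\ell})$ onto the subgroup $(p^2\m^{\ell})^{(d)}$ of $\g$, taken with the Campbell--Hausdorff multiplication. It satisfies
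$$
\log(gxg^{-1}) = \Ad(g) \log x \quad \text{for} \ g \in G, \ x \in G_1.
$$
In particular, if $\Ad(g) = 1$, then $g$ centralizes $G_1$, and hence all of $G$ by Lemma \ref{L-Id}. Conversely, an element of $Z(U)$ centralizes an open subgroup of $G$, so it lies in $\ker \Ad$. Thus $U/Z(U)$ is isomorphic to the unipotent group $\Ad(U)$, which is torsion-free. This proves (i).

Put $V = \ad \g \subset M_d(K)$. We have $\Ad(G_1) \subset \exp V$, and $\exp V$ is Zariski closed, so $\Ad(G) \subset \exp V$ by Lemma \ref{L-Id}. In particular, $V \neq 0$. Identifying $V$ with $\g/Z(\g)$, we obtain from the bracket of $\g$ a nondegenerate $K$-bilinear map $\langle \ , \ \rangle \colon V \times V \to \g$.

The Mal'cev Lie algebra of the torsion-free normal subgroup $U \cap G_1$ is $\Q \cdot \log G_1 = B^d \subset \g$, and it is an ideal of $\mathfrak{L}$. For $u \in U$, the element $\log u \in \mathfrak{L}$ acts on this ideal by the matrix $\log \Ad(u) \in V \cap M_d(B)$. This matrix vanishes only if $u$ is central. So the action of $\mathfrak{L}$ on $B^d$ identifies $W$ with a $\Q$-subspace of $V$, and
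$$
W_0 := \ad(B^d) \ \subset \ W \ \subset \ W_1 := V \cap M_d(B).
$$
Both $W_0$ and $W_1$ are $B$-lattices in $V$. By construction,
\begin{equation}\label{E-Bracket}
[x,y] = \langle x,y \rangle \quad \text{if} \ x, y \in W \ \text{and at least one of them lies in} \ W_0.
\end{equation}

Let $\mathcal{A}_K$ be the finite-dimensional $K$-algebra of pairs $(a,b)$ of $K$-linear endomorphisms of $V$ satisfying $\langle ax,y \rangle = \langle x,by \rangle$. We claim that every $(a,b) \in \mathcal{A}(U)$ is the restriction of a pair in $\mathcal{A}_K$.

By (\ref{E-Bracket}), we have $\langle ax,y \rangle = \langle x,by \rangle$ for $x,y \in W_0$. By nondegeneracy, $a$ and $b$ therefore preserve all $K$-linear relations among elements of $W_0$. So their restrictions to $W_0$ extend to a pair $(\tilde{a}, \tilde{b}) \in \mathcal{A}_K$. Now let $x \in W$, and let $y \in W_0$ be such that $\tilde{b}y \in W_0$. Then
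$$
\langle ax,y \rangle = [ax,y] = [x,by] = \langle x, \tilde{b}y \rangle = \langle \tilde{a}x, y \rangle.
$$
Such elements $y$ span $V$, so $a = \tilde{a}$ on $W$. Similarly, $b = \tilde{b}$ on $W$, and the claim follows.

Thus $\mathcal{A}(U)$ is a subring of $\mathcal{A}_K$. It is contained in the $B$-lattice of pairs mapping $W_0$ into $W_1$. By (\ref{E-Bracket}), it contains the $B$-lattice of pairs mapping $W_1$ into $W_0$. Consequently $C = \mathcal{A}(U) \cap Z(\mathcal{A}_K)$, and $C$ lies between two $B$-lattices of $Z(\mathcal{A}_K)$.

The minimal prime $\mathfrak{q}$ is the contraction of a prime of $Z(\mathcal{A}_K)$, whose residue field $L$ is a finite extension of $K$. So $C/\mathfrak{q}$ is a subring of $L$ lying between two $B$-lattices. In particular, its elements are integral over $B$. By $(*)$, the ring $(C/\mathfrak{q})^*$ is the integral closure of $B$ in $L$, and its dimension is $\dim R - 1$ by (\ref{E-Dim}).
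\end{proof}

\vskip2mm

\noindent {\it Proof of Theorem \ref{T-2}.} By hypothesis, there is an abstract group $U$ that embeds with finite index both in an $R$-standard open subgroup of $\Gamma$ and in an $S$-standard open subgroup of $\Delta$. This group is not abelian.

If $U$ is not solvable, Theorem \ref{T-1} expresses the characteristic and the dimension of either ring in terms of $U$ alone. If $U$ is solvable but not nilpotent, Proposition \ref{P-Solv} does the same. Finally, if $U$ is nilpotent, then $\ch R = \ch S$ by Proposition \ref{P-Nilp}(i). When this characteristic is zero, $\dim R = \dim S$ by Proposition \ref{P-Nilp}(ii). \hfill $\Box$

\vskip2mm

\noindent {\it Proof of Corollary \ref{C-1}.} By Theorem \ref{T-2}, we may assume that the group is virtually nilpotent. Since it is finitely generated and virtually pro-$p$, it then has finite rank. We recall the argument for this known case. Let $G$ be an open $R$-standard subgroup. For $j \geq \ell$, the section $G(\m^j)/G(\m^{2j})$ is isomorphic to the additive group $(\m^j/\m^{2j})^{d}$. So the number of generators of the abelian group $\m^j/\m^{2j}$ is bounded independently of $j$. In characteristic $p$, this number is at least $j$; hence $\ch R = 0$. The dimensions of the spaces $\m^j/\m^{j+1}$ are bounded as well, so $\dim R = 1$. The same applies to $S$. \hfill $\Box$

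\vskip2mm

Theorem \ref{T-1} also restricts the quotients of analytic groups.

\begin{cor}\label{C-2}
Let $\Gamma$ be a compact $R$-analytic group, and let $\Delta$ be a compact $S$-analytic group that is not virtually solvable. If there is an abstract homomorphism $\varphi \colon \Gamma \to \Delta$ whose image has finite index, then $\dim S \leq \dim R$.
\end{cor}
\begin{proof}
Choose a finite-index subgroup $U$ of an open $R$-standard subgroup of $\Gamma$ such that $\varphi(U)$ lies in an open $S$-standard subgroup of $\Delta$. Neither $U$ nor $\varphi(U)$ is solvable. Chains of prime subgroups of $\varphi(U)$ pull back to $U$, so the assertion follows from Theorem \ref{T-1}(i).
\end{proof}

We finish by showing that the exception in Theorem \ref{T-2}(ii) does occur. The reason is that in characteristic $p$, a single power series can encode infinitely many independent biadditive maps.

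\begin{prop}\label{P-Example}
There exists a pro-$p$ group of nilpotency class two that is not virtually abelian and is $\F_p[[t_1, \dots, t_n]]$-standard for every $n \geq 1$.
\end{prop}
\begin{proof}
Let $R = \F_p[[t]]$, where $t = (t_1, \dots, t_n)$. The two-variable series
$$
\beta(X,Y) = \sum_{j \geq 0} t_1^{p^j} \bigl( X Y^{p^j} \bigr)^{p^{j+1}}
$$
(with ordinary ring multiplication) is biadditive. Hence the rule
$$
(x,y,z,w)(x',y',z',w') = (x+x', \ y+y', \ z+z'+\beta(x,y'), \ w+w')
$$
defines an $R$-standard group $G_n$ on $\m^{(4)}$. We will show that $G_n$ does not depend on $n$.

Identify $\m \,\widehat{\otimes}_{\F_p} \m$ with a closed subspace of $\F_p[[t,s]]$, where $s = (s_1, \dots, s_n)$. Then $\beta$ induces the continuous linear map
$$
\hat{\beta} \colon \m \,\widehat{\otimes}_{\F_p} \m \to \m, \qquad f \mapsto \sum_{j \geq 0} t_1^{p^j} f_j^{\,p^{j+1}}, \quad \text{where} \ f_j = f(t, t_1^{p^j}, \dots, t_n^{p^j}).
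$$
We claim that $\hat{\beta}$ is injective. Let $f \neq 0$. Let $b$ be the least $s$-degree of a monomial of $f$, and $a$ the least $t$-degree among the monomials of $s$-degree $b$. If $p^j > a$, then the monomials of bidegree $(a,b)$ give distinct monomials of degree $a + bp^j$ in $f_j$, while all other monomials give terms of higher degree. So some $f_j$ is nonzero; take the least such $j$. If $\hat{\beta}(f) = 0$, then $t_1^{p^j} f_j^{\,p^{j+1}}$ is a $p^{j+1}$-th power in $R$, since all later terms of the sum are. This would make $t_1$ a $p$-th power in the fraction field of $R$, which is false. The claim follows.

Put $V = \F_p^{\N}$, so that $\m \simeq V$. The $(z,w)$-coordinates form a profinite $\F_p$-vector space. In it, the closed subspace $\mathrm{im}\, \hat{\beta} \times \{0\}$ has a closed complement, which is infinite and countably based, and hence isomorphic to $V$. Therefore $G_n \simeq \mathcal{H} \times V$, where $\mathcal{H}$ is the set $V \times V \times (V \,\widehat{\otimes}\, V)$ with multiplication
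$$
(x,y,z)(x',y',z') = (x+x', \ y+y', \ z+z'+x \otimes y').
$$
This group is independent of $n$ and has class two. It is not virtually abelian, because $(x,0,0)$ and $(0,y,0)$ do not commute when $x$ and $y$ are nonzero.
\end{proof}

\end{document}
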